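\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\core}{\operatorname{core}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title{The core of an ideal need not be a finite intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Cohen--Macaulay local ring of dimension at least three with
infinite residue field has an ideal whose core is not the
intersection of finitely many reductions. Already in regular local
rings of dimension three, the core commutes neither with completion
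nor with the adjunction of a variable. On the other hand, once enough
variables are adjoined, the core of an arbitrary ideal stabilizes,
and we give a formula for it.
\end{abstract}

\subjclass[2020]{Primary 13B22; Secondary 13A30, 13C40, 13H10}

\maketitle

\section{Introduction}

This paper decides whether the core of an ideal is always a finite
intersection, and whether it is compatible with completion. Both
answers are negative. Let $I$ be an ideal of a Noetherian ring. A
{\it reduction} of $I$ is an ideal $J\subset I$ with $JI^n=I^{n+1}$
for some $n$, and the {\it core}, $\core(I)$, consists of the
elements common to all reductions. It first appeared in work of Rees
and Sally (\cite{RS}). Huneke and Swanson, and later Hyry and Smith,
related it to adjoint ideals (\cite{HS}, \cite{HyS}). For large
classes of ideals it is given by the formula $\core(I)=J^{n+1}:I^n$
of Polini and Ulrich and of Huneke and Trung (\cite{PU}, \cite{HT};
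see \cite{FPU} for positive characteristic).

As a rule an ideal has infinitely many minimal reductions. One
therefore has to ask whether finitely many of them determine the
core, and whether the core can be localized and extended to flat
algebras. These questions are the subject of \cite{CPU}. There
Corso, Polini and Ulrich answer them affirmatively for ideals of
analytic spread $\ell$ in a Cohen--Macaulay ring that satisfy
$G_\ell$ and are weakly $(\ell-1)$-residually $S_2$
(\cite[4.5 and 4.8]{CPU}). Their results are used in the proof of the
colon formula in \cite{PU}. Our main result is the following:

\smallskip

{\it Let $R$ be a Cohen--Macaulay local ring of dimension at least
three with infinite residue field. Then $R$ has a perfect ideal of
height two with four generators whose core is not the intersection of
finitely many reductions. In particular, in a regular local ring with
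infinite residue field all cores are finite intersections if and only
if the dimension is at most two.}

\smallskip

In dimension four there is a very simple example. For
\[
I=(x,y)(zy+wx,\,x^2)\subset k[[x,y,z,w]]
\]
the core is $(x,y)I$, whereas every finite intersection of reductions
agrees with $I$ locally at the prime $(x,y)$. The reason is that $I/J$
has an associated prime that moves with the minimal reduction $J$.
The moving primes sweep out $V(x,y)$, although $(x,y)$ itself is never
in the support of $I/J$.

The ideals we construct have analytic spread three and reduction
number one. In a Gorenstein ring they meet every assumption of the
main theorem of \cite{PU} except $G_3$, and they do satisfy $G_2$.
Finiteness also fails for monomial ideals and for prime ideals in
polynomial rings, and for equimultiple ideals if the ring is not
Cohen--Macaulay. The same construction settles the base change
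questions for regular rings. For $R=k[x,y,z]_{(x,y,z)}$,
Theorem~\ref{basechange} gives an ideal $I$ such that
$\core(I\widehat R)$ is not extended from $R$. It also gives an ideal
whose core does not survive the adjunction of one variable, and shows
that even the inclusion $\core(I_P)\subset\core(I)_P$ can fail.

The proofs rest on Proposition~\ref{family}, which describes all
minimal reductions of the ideals $(u,v)(av+bu,u^2)$. It turns
questions about their cores into questions about the principal ideals
$(\alpha a+\beta b)$ of $R/(u,v)$. We then choose $u,v,a,b$ to suit
each problem. Section~\ref{variables} contains the positive
counterpart. For an arbitrary ideal of an arbitrary Noetherian local
ring with infinite residue field, Theorem~\ref{stable} shows that the
core stops changing once enough variables have been adjoined. It is
then extended from $R$, and it can be read off a single primary
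decomposition. We do not obtain a formula for the core of an arbitrary
ideal in $R$ itself, and we leave singular rings of dimension two
aside.

The closest earlier work is \cite{CPU} and \cite{HT}. It is shown in
\cite[Section 4]{CPU} that without $G_\ell$ the {\it general} minimal
reductions may not suffice to cut out the core, and
\cite[Example 2.4]{HT} is a flat local map of Cohen--Macaulay rings
that does not preserve the core. To our knowledge it was not known
whether finitely many suitably chosen reductions always suffice, or
whether the core commutes with completion. The use of a generic
reduction in Theorem~\ref{stable} follows \cite{CPU}, \cite{T} and
\cite[Theorem 1.6]{HT}. The idea of obtaining the equation of a
special fiber ring as a determinant built from the presentation matrix
is that of Jacobian duals, as in \cite{MU}.

\section*{Preliminaries}

Throughout, $(R,\m,k)$ is a Noetherian local ring and $k$ is infinite.
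The {\it special fiber ring} of a proper ideal $I$ is
$F(I)=\bigoplus_{n\ge0}I^n/\m I^n$, and its dimension is the {\it
analytic spread} $\ell(I)$. We use the following facts from \cite{NR}
(see also \cite[Chapter 8]{SH}). Elements of $I$ generate a reduction
if and only if their images in $F(I)_1$ generate an ideal of finite
colength in $F(I)$. Every reduction contains a minimal one, and the
minimal reductions are the reductions generated by $\ell(I)$ elements.
If $R$ is Cohen--Macaulay and $I$ is $\m$-primary, then every minimal
reduction has colength $e(I)$, the multiplicity of $I$.

The ideal $I$ has property $G_s$ if $I_P$ needs at most $\dim R_P$
generators for all primes $P\supset I$ with $\dim R_P<s$. It is {\it
equimultiple} if its height equals $\ell(I)$. A vector over $R$ is
{\it unimodular} if one of its entries is a unit.

We also need the Hilbert--Burch theorem (\cite[Section 1.4]{BH}). If
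the maximal minors of an $n\times(n-1)$ matrix $\varphi$ with entries
in $\m$ generate an ideal of grade two, then this ideal is perfect, it
is minimally generated by the signed minors, and the columns of
$\varphi$ generate their syzygies.

\section{Ideals with $\ell+1$ generators}

When $I$ needs exactly $\ell(I)+1$ generators, the quotients $I/J$ by
minimal reductions are cyclic and easy to write down. The first lemma
is standard, and we include it to fix the notation.

\begin{lemma}\label{cyclic}
Let $I$ be minimally generated by $f=f_1,\ldots,f_n$. Assume that the
kernel of $k[Z_1,\ldots,Z_n]\to F(I)$ has the same zeros over
$\overline k$ as a nonzero form $H\in k[Z_1,\ldots,Z_n]$. Call
$\lambda\in R^n$ {\rm admissible} if $H$ does not vanish at the image
of $\lambda$ in $k^n$, and set
\[
J_\lambda=\{c\cdot f\mid c\in R^n,\ \lambda\cdot c=0\},\qquad
\fa_\lambda=\{\lambda\cdot s\mid s\in R^n,\ s\cdot f=0\}.
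\]
Then the minimal reductions of $I$ are exactly the ideals $J_\lambda$
with $\lambda$ admissible, and for $c\in R^n$,
\[
c\cdot f\in J_\lambda\iff\lambda\cdot c\in\fa_\lambda .
\]
\end{lemma}

\begin{proof}
We have $\ell(I)=n-1$. The $n-1$ generators of a minimal reduction are
linearly independent in $F(I)_1=k^n$. Hence the reduction is the image
of a direct summand of $R^n$ of rank $n-1$, that is, it equals
$J_\lambda$ for a unimodular $\lambda$. For any unimodular $\lambda$,
the linear forms corresponding to $J_\lambda$ define the line through
the image of $\lambda$. They generate an ideal of finite colength in
$F(I)$ if and only if $H$ does not vanish on this line. Finally,
$c\cdot f\in J_\lambda$ means that $\lambda\cdot(c-s)=0$ for some
syzygy $s$ of $f$.
\end{proof}

\begin{proposition}\label{family}
Let $u,v,a\in\m$ be a regular sequence and let $b\in\m$. Write
$\p=(u,v)$, $g=av+bu$, and
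\[
I=\p\,(g,u^2)=(f_1,f_2,f_3,f_4),\qquad f=ug,\ vg,\ u^3,\ vu^2 .
\]
\begin{enumerate}
\item[(a)] The ideal $I$ is perfect of height two and is minimally
generated by $f$.
\item[(b)] $F(I)=k[Z_1,\ldots,Z_4]/(Z_1Z_4-Z_2Z_3)$.
\item[(c)] If $\lambda_1\lambda_4-\lambda_2\lambda_3$ is a unit, then
$\fa_\lambda=(u,\,v,\,\lambda_4a+\lambda_3b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Modulo $u$ the element $g$ becomes the non-zerodivisor $av$. Thus
$(g,u^2)$ has grade two, and so does $I$. Up to sign, the $f_i$ are the
maximal minors of
\[
\varphi=\begin{pmatrix}
v&0&u\\ -u&0&0\\ 0&v&-b\\ 0&-u&-a
\end{pmatrix}.
\]
This proves (a), and it shows that
\[
\fa_\lambda=(\lambda_1v-\lambda_2u,\ \ \lambda_3v-\lambda_4u,\ \
\lambda_1u-\lambda_3b-\lambda_4a).
\]
Under the assumption of (c) the first two elements generate $\p$, and
(c) follows.

For (b) notice that $f_1f_4=f_2f_3$. It remains to show that every
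form $E\in R[Z_1,\ldots,Z_4]$ with $E(f)=0$ becomes a multiple of
$Z_1Z_4-Z_2Z_3$ modulo $\m$. In the polynomial ring
$B=R[S_1,S_2,T_1,T_2]$ consider
\[
e_1=vS_1-uS_2,\qquad e_2=uS_1T_1-(bS_1+aS_2)T_2 .
\]
Both lie in the prime $\m B$. Let $Q\subset\m B$ be a minimal prime of
$(e_1,e_2)$. It has height at most two and contains none of the
variables.

We claim that $u\notin Q$. Otherwise $v\in Q$ because of $e_1$, and
$bS_1+aS_2\in Q$ because of $e_2$. As $\p$ has height two, $Q$ is then
extended from a minimal prime of $\p$. This prime contains $a$, which
is impossible since $a$ is regular modulo $\p$.

In the quotient field of $B/Q$ we can therefore form $\sigma=S_1/u$ and
$\tau=T_2/u^2$. The equation $e_1=0$ gives $S_2=\sigma v$. Then $e_2=0$
reads $\sigma(u^2T_1-gT_2)=0$, and since $\sigma\ne0$ it gives
$T_1=\tau g$. Hence in this field
\[
E(S_1T_1,\,S_2T_1,\,S_1T_2,\,S_2T_2)=(\sigma\tau)^{\deg E}E(f)=0 .
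\]
So the left hand side, as an element of $B$, belongs to
$Q\subset\m B$. This says that modulo $\m$ the form $E$ is in the ideal
of the Segre quadric.
\end{proof}

\begin{remark}\label{hypotheses}
By Proposition~\ref{family}(b), the ideal $I$ has analytic spread
three and $I^2=JI$ for every minimal reduction $J$. Modulo a minimal
prime $P$ of $\p$ the matrix $\varphi$ has rank one. Thus $I_P$ needs
three generators, and $G_3$ fails. If $R$ is Gorenstein, this is the
only hypothesis of \cite[Theorem 4.5]{PU} that is violated: the depth
condition there only asks that $R/I$ be Cohen--Macaulay, and the
condition on the characteristic is empty.
\end{remark}

\begin{corollary}\label{colon}
In the setting of Proposition~\ref{family} write $K=\p g=(f_1,f_2)$.
\begin{enumerate}
\item[(a)] As $J$ runs through the minimal reductions of $I$, the
ideal $J:K$ runs through the ideals $(u,v,\alpha a+\beta b)$ with
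$(\alpha,\beta)$ unimodular. In particular,
\[
\core(I):K=\bigcap_{(\alpha,\beta)\ {\rm unimodular}}
(u,\,v,\,\alpha a+\beta b).
\]
\item[(b)] If $u,v,a,b$ is a regular sequence, then $\core(I)=\p I$.
\end{enumerate}
\end{corollary}

\begin{proof}
For admissible $\lambda$ both $(\lambda_1,\lambda_2)$ and
$(\lambda_3,\lambda_4)$ are unimodular, and every unimodular pair
occurs as $(\lambda_3,\lambda_4)$. By Lemma~\ref{cyclic},
$J_\lambda:K=\fa_\lambda:(\lambda_1,\lambda_2)=\fa_\lambda$. Now (a)
follows from Proposition~\ref{family}(c).

We turn to (b). Since $\p\subset\fa_\lambda$ for all admissible
$\lambda$, we have $\p I\subset\core(I)$. For the converse we compute
in $A=R/\p$. Put $\delta_\gamma=a+\gamma b$ for units $\gamma$ of $R$.
If $\gamma_1,\ldots,\gamma_t$ are distinct modulo $\m$, then any two of
the $\delta_{\gamma_i}$ form a regular sequence on $A$. The
intersection of the ideals $\delta_{\gamma_i}A$ is therefore their
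product (cf.\ \cite[Lemma 4.1]{PU}), which lies in $\m^tA$. As $k$ is
infinite, $\bigcap_\gamma\delta_\gamma A=0$.

Let $c\cdot f\in\core(I)$ and choose a unit $\epsilon$ with
$\epsilon-1$ a unit. Applying Lemma~\ref{cyclic} to the admissible
vectors $(1,0,\gamma,1)$, $(\epsilon,0,\gamma,1)$ and $(0,1,\gamma,1)$,
we find that $c_1$, $c_2$ and $\gamma c_3+c_4$ lie in
$\delta_\gamma A$. Hence $c_1=c_2=0$ in $A$. The vector $(0,1,1,0)$ then
gives $c_3\in bA$. Adding to $c$ a multiple of the last column of
$\varphi$, we may assume that $c_3=0$ in $A$. Now $c_4$ lies in every
$\delta_\gamma A$, so $c_4=0$ in $A$ as well.
\end{proof}

\section{Adjoining variables}\label{variables}

In this section $I=(f_1,\ldots,f_n)$ is any proper ideal of $R$ and
$\ell=\ell(I)$. Let $U=(U_{ij})$ be an $\ell\times n$ matrix of
variables, and let
\[
\cJ=\Big(\sum_{j=1}^nU_{ij}f_j\ \Big|\ 1\le i\le\ell\Big)\subset R[U]
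\]
be the generic ideal with $\ell$ generators in $I$. Call an
$\ell\times n$ matrix $\Lambda$ over $R$ {\it good} if the entries of
$\Lambda f$ generate a reduction of $I$. This depends only on $\Lambda$
modulo $\m$, hence only on the maximal ideal
$Q_\Lambda=(\m,U-\Lambda)$ of $R[U]$. Let $\cJ^\natural$ be the
intersection of those primary components of $\cJ$ that lie in
$Q_\Lambda$ for at least one good $\Lambda$. Equivalently,
\[
\cJ^\natural=\bigcap_{\Lambda\ {\rm good}}
\big(\cJ R[U]_{Q_\Lambda}\cap R[U]\big).
\]

\begin{theorem}\label{stable}
Write $\fc=\cJ^\natural\cap R$ and
$R'=R[w_1,\ldots,w_N]_{(\m,w_1,\ldots,w_N)}$.
\begin{enumerate}
\item[(a)] $\fc R'\subset\core(IR')$ for every $N\ge0$.
\item[(b)] If $N\ge\ell n$, then
\[
\core(IR')=\fc R',
\]
and there are finitely many reductions $J_1,\ldots,J_t$ of $IR'$ with
$\fc=R\cap J_1\cap\cdots\cap J_t$.
\end{enumerate}
\end{theorem}

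\begin{proof}
The ring $R'$ has residue field $k$, and $F(IR')=F(I)$. Hence for an
$\ell\times n$ matrix $\Lambda'$ over $R'$, the entries of $\Lambda'f$
generate a reduction of $IR'$ if and only if $\Lambda'$ is congruent to
a good matrix $\Lambda$ modulo the maximal ideal. Every minimal
reduction $J$ of $IR'$ arises in this way. The substitution
$U\mapsto\Lambda'$ extends to an $R$-algebra map
$R[U]_{Q_\Lambda}\to R'$ that sends $\cJ$ into $J$. Therefore
$\fc\subset J$, which proves (a).

Assume that $N\ge\ell n$, and relabel $\ell n$ of the variables as
$w_{ij}$. For $M\ge1$ let $S$ be the localization of
$R[w_1^M,\ldots,w_N^M]$ at $(\m,w_1^M,\ldots,w_N^M)$. The $S$-algebra
generated by $w_1,\ldots,w_N$ is finite over $S$ and local, so it equals
$R'$. Thus $R'$ is a free $S$-module on the monomials $w^\nu$ whose
exponents are all less than $M$. For a good $\Lambda$ define
\[
\theta\colon R[U]_{Q_\Lambda}\longrightarrow S,\qquad
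U_{ij}\longmapsto\Lambda_{ij}+w_{ij}^M .
\]
Up to isomorphism $\theta$ adjoins $N-\ell n$ variables and localizes,
so it is faithfully flat. The ideal $J_{\Lambda,M}=\theta(\cJ)R'$ is a
reduction of $IR'$. Let $h=\sum h_\nu w^\nu$ be a polynomial over $R$
all of whose exponents are less than $M$. Freeness and faithful
flatness give
\begin{equation}\label{coefficients}
h\in J_{\Lambda,M}\iff h_\nu\in\cJ R[U]_{Q_\Lambda}\ \text{ for every }\nu .
\end{equation}

Every element of $\core(IR')$ is a unit multiple of a polynomial $h$.
Taking $M$ large and letting $\Lambda$ vary, we deduce from
\eqref{coefficients} that all coefficients of $h$ belong to $\fc$.
Together with (a) this proves the asserted equality. Finally, choose
good matrices $\Lambda_1,\ldots,\Lambda_t$ so that each primary
component of $\cJ^\natural$ lies in some $Q_{\Lambda_i}$. By
\eqref{coefficients} the reductions $J_i=J_{\Lambda_i,1}$ have the
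required property.
\end{proof}

\begin{remark}
If the core of $I$ commutes with the extension $R\to R'$, as it does
for the ideals studied in \cite{CPU}, then $\fc=\core(I)$. In general
$\fc$ is strictly smaller, by Theorem~\ref{basechange}(b) below. Thus
the new variables in Theorem~\ref{stable}(b) cannot be dispensed with.
\end{remark}

\section{The proof of the main theorem}

We first record what finiteness means in terms of localization.

\begin{lemma}\label{criterion}
The core of an ideal $I$ is an intersection of finitely many
reductions if and only if $\core(I)_P=\bigcap_JJ_P$ for every prime
$P$, where $J$ ranges over the minimal reductions of $I$.
\end{lemma}

\begin{proof}
The condition is necessary because localization commutes with finite
intersections. Conversely, assume that it holds. Among the finite
intersections of reductions choose one, say $L$, for which the support
of $L/\core(I)$ is minimal. Suppose that this support has a minimal
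element $P$. Then $(L/\core(I))_P$ has finite length. Hence there is a
finite intersection $L'\subset L$ with
$L'_P=\bigcap_JJ_P=\core(I)_P$, contrary to the choice of $L$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a Cohen--Macaulay local ring of dimension at least three
with infinite residue field. There is a perfect ideal $I$ of height
two, with four generators, analytic spread three and reduction number
one, such that $\core(I)$ is not the intersection of finitely many
reductions of $I$.
\end{theorem}

\begin{proof}
We begin by choosing the elements in Proposition~\ref{family}. Fix a
prime $P$ of height two and a non-zerodivisor $u\in P$. The ring
$C=R_P/uR_P$ is Cohen--Macaulay of dimension one. Let $\n$ be its
maximal ideal and $e$ its multiplicity. For each of the finitely many
minimal primes of $\operatorname{gr}_\n(C)$, consider the elements of
$P$ whose class in $\n/\n^2$ lies in that prime. This defines
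$R$-ideals $P_1,\ldots,P_m$ properly contained in $P$. If $\delta\in P$
lies in none of them, then $\delta C$ is a reduction of $\n$ and has
colength $e$. Hence
\begin{equation}\label{uniform}
P^eR_P\subset(u,\delta)R_P\qquad\text{for every }
\delta\in P\setminus(P_1\cup\cdots\cup P_m).
\end{equation}

Since $k$ is infinite, $P$ is not a finite union of proper submodules.
Choose $b\in P$ outside the $P_i$ and outside the associated primes of
$(u)$. As $\dim R\ge3$, there is an element $a\in\m$ such that $u,b,a$
is a regular sequence. Notice that $a\notin P$, because $P$ is a
minimal prime of $(u,b)$. We apply Krull's intersection theorem to the
modules $P/P_i$ and replace $a$ by a power, to achieve that
\begin{equation}\label{krull}
b\notin P_i+aP\qquad\text{for }1\le i\le m .
\end{equation}
Set $v=b^{e+1}$. Then $u,v,a$ is a regular sequence. Let $I$ and $K$ be
the ideals of Proposition~\ref{family} and Corollary~\ref{colon}. By
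Remark~\ref{hypotheses}, only the assertion about the core remains to
be proved.

We first show that
\begin{equation}\label{lower}
b^eK_P\subset J_P\qquad\text{for every minimal reduction $J$ of $I$.}
\end{equation}
By Corollary~\ref{colon}(a), $J:K=(u,v,\delta)$, where
$\delta=\alpha a+\beta b$ and $(\alpha,\beta)$ is unimodular. If
$\alpha\notin P$, then $\delta$ is a unit in $R_P$. If $\alpha\in P$,
then $\beta$ is a unit of $R$, and \eqref{krull} shows that
$\delta\in P$ lies in no $P_i$. In this case $b^e\in(u,\delta)R_P$ by
\eqref{uniform}. Either way \eqref{lower} holds.

Next we show that
\begin{equation}\label{upper}
\core(I):K=(u,v).
\end{equation}
Let $h\in\core(I):K$. According to Corollary~\ref{colon}(a), for every
$N\ge1$ there is an element $r_N$ with
\[
h\equiv(a^N+b)\,r_N\pmod{(u,v)} .
\]
We prove by induction on $j$ that $h\in(u,b^j)$ for $0\le j\le e+1$.
Assume this for some $j\le e$. Then $r_N\in(u,b^j)$. This is clear for
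$j=0$. For $j>0$ it holds because the associated primes of $(u,b^j)$
contain $b$ but not $a$, so that $a^N+b$ is regular modulo $(u,b^j)$.
It follows that $h\in(u,b^{j+1},a^N)$ for every $N$, and therefore
$h\in(u,b^{j+1})$. For $j=e+1$ we obtain $h\in(u,v)$. The reverse
inclusion in \eqref{upper} is part of Corollary~\ref{colon}(a).

Finally, $b$ is a regular non-unit of $C$, so
$b^e\notin(u,b^{e+1})R_P$. By \eqref{upper},
$b^eK_P\not\subset\core(I)_P$. In view of \eqref{lower} and
Lemma~\ref{criterion}, the core is not a finite intersection of
reductions.
\end{proof}

\begin{corollary}
Let $R$ be a regular local ring with infinite residue field. The core
of every ideal of $R$ is a finite intersection of reductions if and
only if $\dim R\le2$.
\end{corollary}

\begin{proof}
One implication is Theorem~\ref{main}. If $\dim R\le2$, a nonzero ideal
has the form $I=cI'$, where $I'$ is $\m$-primary or the unit ideal. The
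reductions of $I$ are the ideals $cJ'$ with $J'$ a reduction of $I'$.
We may assume that $I'$ is $\m$-primary. Then all its reductions
contain $\m^{e(I')}$, and the descending chain condition in
$R/\m^{e(I')}$ finishes the proof.
\end{proof}

We now come to base change. In both parts of the next result $R/\p$ is
the local ring of an integral plane curve. The curve has a smooth
branch and a cuspidal branch in (a), and it is a cusp in (b).

\begin{theorem}\label{basechange}
Let $k$ be an infinite field and $R=k[x,y,z]_{(x,y,z)}$. For a
polynomial $v$ in $y,z$ write $I_v=(x,v)(zv+xy,\,x^2)$.
\begin{enumerate}
\item[(a)] Let $v=y^2z+y^4-z^4$ and $I=I_v$. Then
$\core(I\widehat R)$ is not the extension of any ideal of $R$. In
particular,
\[
\core(I\widehat R)\ne\core(I)\widehat R .
\]
\item[(b)] Let $v=y^2-z^3$ and $I=I_v$. Write $R'=R[w]_{(\m,w)}$ and
$P=\m R'$. Then
\[
\core(I)R'\not\subset\core(IR')\qquad\text{and}\qquad
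\core(IR'_P)\not\subset\core(IR')_P .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Corollary~\ref{colon}(a) with $u=x$, $a=z$ and $b=y$, in each
of the rings that occur. We will use that colon ideals commute with
flat extensions. Let $S$ be a regular local ring with regular system of
parameters $x,y,z$, and let $\delta=\alpha z+\beta y$ with
$(\alpha,\beta)$ unimodular. Then $V=S/(x,\delta)$ is a discrete
valuation ring, and one of two cases occurs:
\begin{enumerate}
\item[(i)] $\alpha$ is a unit; then $y$ is a uniformizer of $V$.
\item[(ii)] $\alpha$ is not a unit; then $z$ is a uniformizer of $V$
and $y\in z^2V$.
\end{enumerate}

(a) The polynomial $v$ is irreducible, being the sum of two coprime
forms of consecutive degrees. So $(x,v)$ is a prime of $R$. We have
$v(y,y^2W)=y^4(W+1-y^4W^4)$. By Hensel's lemma there is a series
$\psi\in y^2k[[y]]$ with $v(y,\psi)=0$. Hence $v=v_1v_2$ in $k[[y,z]]$,
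where $v_1=z-\psi$ and $v_2$ has initial form $y^2$.

Let $\psi_N$ be the truncation of $\psi$ modulo $y^N$. Then $z-\psi_N$
has the form $\alpha z+\beta y$ with $\alpha=1$ and $\beta\in R$. Thus
\[
\core(I):K\subset\bigcap_N\,(x,v,z-\psi_N)
\subset R\cap\bigcap_N\,(x,v_1,y^N)\widehat R=R\cap(x,v_1)\widehat R .
\]
As $(x,v_1)\widehat R$ is a minimal prime of $(x,v)\widehat R$, it
contracts to $(x,v)$. So $\core(I):K=(x,v)$.

Now take $S=\widehat R$. In case (i) the element $v_2$ has order $2$ in
$V$. In case (ii) the element $v$ has order $4$, so $v_2$ has order at
most $4$. Thus $y^4\in(x,\delta,v_2)$ in both cases, and
$y^4v_1\in(x,v,\delta)$. It follows that
\[
y^4v_1\in\core(I\widehat R):K\widehat R .
\]
On the other hand $y^4v_1\notin(x,v)\widehat R$. Otherwise $v_2$ would
divide $y^4$, and then $y$ would divide $v$.

Suppose that $\core(I\widehat R)=L\widehat R$ for an $R$-ideal $L$. For
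every reduction $J$ of $I$ we have $L\subset J\widehat R\cap R=J$.
Hence $L\subset\core(I)$, and
$\core(I\widehat R):K\widehat R\subset(x,v)\widehat R$. This is a
contradiction.

(b) Take $S=R$ or $S=R'_P$. The order of $v$ in $V$ is $2$ in case (i)
and $3$ in case (ii). So $z^3\in(x,v,\delta)$, and
\[
z^3K\subset\core(I),\qquad z^3K\subset\core(IR'_P).
\]

For $\gamma\in k\setminus\{0\}$ let $Q_\gamma$ be the kernel of the map
$R'\to k[t]_{(t)}$ that sends $x,y,z,w$ to $0,\,t^3,\,t^2,\,t/\gamma$.
This prime contains $x$, $v$ and $y-\gamma wz$, but not $wz$. Hence the
$Q_\gamma$ give infinitely many distinct primes of height one in the
two-dimensional domain $R'/(x,v)$, and their intersection is $(x,v)$.
The pair $(-\gamma w,1)$ is unimodular. Therefore
\[
\core(IR'):KR'=(x,v)R' .
\]
This ideal does not contain $z^3$, even after localizing at $P$. Both
assertions follow.
\end{proof}

The remaining examples show that finiteness is not restored by
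restricting to the classes of ideals that are most often studied. The
first is a monomial ideal.

\begin{example}
Let $R=k[x,y,v,z,w]_{(x,y,v,z,w)}$ and
\[
I=(f_1,\ldots,f_5)=(x^2z,\ xyw,\ y^2w,\ vw,\ vz).
\]
Then $\core(I)$ is not a finite intersection of reductions.

Indeed, if $v$ is given degree two, all $f_i$ have degree three. Hence
$F(I)=k[f_1,\ldots,f_5]$. The first four monomials are algebraically
independent, so $F(I)$ is defined by the irreducible form
$H=Z_1Z_3Z_4-Z_2^2Z_5$. In particular $(\lambda_4,\lambda_5)$ is
unimodular for every admissible $\lambda$. Let $P=(x,y,v)$. The
syzygies of $f$ are generated by the binomial ones, and all of these
vanish modulo $P$ except $(0,0,0,z,-w)$. Therefore
\[
\lambda_4z-\lambda_5w\in\fa_\lambda\subset(P,\,\lambda_4z-\lambda_5w).
\]
As $\lambda_4z-\lambda_5w\notin P$, we have $J_P=I_P$ for every minimal
reduction $J$. Now assume that $sf_1\in\core(I)$. The admissible vectors
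$(1,0,1,1,\gamma)$ show that $s\in(P,z-\gamma w)$ for every
$\gamma\in k$, so $s\in P$. Thus $f_1\notin\core(I)_P$, and
Lemma~\ref{criterion} applies.
\end{example}

The next ideal is prime. It defines the closure of the set of pairs in
which a binary quadric divides a binary quartic.

\begin{example}
Let $R$ be the localization of $k[x_0,x_1,x_2,y_0,\ldots,y_4]$ at the
origin. Let $I$ be generated by the signed maximal minors
$f_0,\ldots,f_4$ of
\[
\varphi=\begin{pmatrix}
x_0&0&0&y_0\\ x_1&x_0&0&y_1\\ x_2&x_1&x_0&y_2\\
0&x_2&x_1&y_3\\ 0&0&x_2&y_4
\end{pmatrix}.
\]
Then $I$ is a prime ideal whose core is not a finite intersection of
reductions.

Indeed, write $P=(x_0,x_1,x_2)$. Away from $V(P)$ the first three
columns are linearly independent. There the minors define a vector
bundle of rank three over the punctured $x$-space, which is an integral
scheme of codimension two. As $P$ has height three, $I$ has height
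two. Hence $I$ is perfect, in particular unmixed, and it follows that
$I$ is prime.

The $f_i$ have the same degree, so $F(I)=k[f_0,\ldots,f_4]$. Let
$H=\det(Z_{i+j})_{0\le i,j\le2}$. The equation $f\varphi=0$ gives
$H(f)=0$. Conversely, let $\lambda\ne0$ be a zero of $H$ over
$\overline k$. Choose $x\ne0$ in the kernel of $(\lambda_{i+j})$, and
choose $y$ with $\lambda\cdot y=0$ outside the span of the first three
columns. At this point $\varphi$ has rank four and $\lambda\varphi=0$,
so $f$ takes a nonzero multiple of $\lambda$ as its value. Thus
Lemma~\ref{cyclic} applies with this $H$, and
\[
\fa_\lambda=(P,\,\lambda\cdot y)\not\subset P
\]
for every admissible $\lambda$. Hence $J_P=I_P$ for all minimal
reductions $J$. If $sf_0\in\core(I)$, then $s\in(P,\lambda\cdot y)$ for
all $\lambda\in k^5$ with $\lambda_0H(\lambda)\ne0$, and so $s\in P$.
Again Lemma~\ref{criterion} applies.
\end{example}

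Our last example is equimultiple. It shows that $G_\ell$ alone does not
imply finiteness when the ring is not Cohen--Macaulay.

\begin{example}
Let
\[
R=k[[z,w,\epsilon,Z_1,\ldots,Z_4]]\big/
\big(\epsilon^2,\ Z_1Z_4-Z_2Z_3,\ \epsilon(zZ_3+wZ_4)\big)
\]
and $I=(Z_1,\ldots,Z_4)R$. Then $I$ has height and analytic spread
three, and $\core(I)$ is not a finite intersection of reductions.

Indeed, the defining equations are homogeneous in the $Z_i$. Hence
$F(I)$ is defined by $Z_1Z_4-Z_2Z_3$, and modulo $I$ the syzygies of the
$Z_i$ are generated by the syzygy $(0,0,\epsilon z,\epsilon w)$. The
prime $P=(I,\epsilon)$ is the radical of $I$ and has height three. For
admissible $\lambda$ the element $\delta=\lambda_3z+\lambda_4w$ is not
in $P$, and
\[
\epsilon\delta\in\fa_\lambda\subset(I,\epsilon\delta).
\]
So $\epsilon Z_1\in J_P$ for every minimal reduction $J$. If
$s\epsilon Z_1\in\core(I)$, the vectors $(1,0,\gamma,1)$ show that
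$s\in(P,\gamma z+w)$ for every $\gamma\in k$. Therefore $s\in P$, and
$\epsilon Z_1\notin\core(I)_P$. Lemma~\ref{criterion} completes the
argument.
\end{example}

\end{document}
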